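\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide,enumitem}
\usepackage[colorlinks]{hyperref}

\setlist[enumerate,1]{itemsep=\smallskipamount, label=\textnormal{(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\SF}{\mathbf F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\bul}{\bullet}
\newcommand{\cS}{\overline\Sigma}
\newcommand{\conezero}{{\underline0}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\sign}{sign}

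\begin{document}

\title{A Koszul resolution for the cohomology of compactified fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the \emph{Hodge isomorphism theorem} of Amini and Piquerez. This theorem identifies the Chow ring of a saturated unimodular fan with the diagonal part of the tropical cohomology ring of its canonical compactification, and with the whole cohomology ring if the fan is a smooth tropical fan.

We resolve the sheaf of tropical forms by an acyclic sheaf of differential graded algebras. Its global sections form a \emph{Koszul complex} which computes the cohomology ring in all bidegrees, with integral coefficients. The last differential of this complex is the defining presentation of the Chow ring.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two rings are attached to a simplicial fan. One is its Chow ring, which is given by generators and relations and underlies the Hodge theory of matroids~\cite{AHK}. The other is the tropical cohomology ring~\cite{IKMZ} of its compactification, which is given by cochains and cup products. The main theorem of Amini and Piquerez in~\cite{AP21} compares the two. Our purpose is to give a direct answer to the following question.

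\begin{question}
Where do the generators and the relations of the Chow ring come from in tropical cohomology?
\end{question}

\subsection{Chow rings and the Hodge isomorphism theorem}

Let $N$ be a lattice with dual $M$, and let $\Sigma$ be a finite rational fan in $N_\R$. We treat two settings at once:
\[ \kk=\Z \text{ and $\Sigma$ is unimodular}, \qquad\text{or}\qquad \kk=\Q \text{ and $\Sigma$ is simplicial}. \]
All lattices are tensored with $\kk$, and all (co)homology has coefficients in $\kk$. We identify a cone $\sigma$ with its set of rays, so that $|\sigma|$ is its dimension. We write $e_i$ for the primitive vector of a ray $i\in\Sigma_1$. In both settings, the vectors $e_i$, $i\in\sigma$, form a basis of a direct summand $N_\sigma$ of $N$.

Take one variable $x_i$ for each ray. The \emph{support} $\sigma_\mu$ of a monomial $\mu$ is the set of rays whose variables divide $\mu$. The \emph{Stanley--Reisner ring} $\kk[\Sigma]$ is the quotient of the polynomial ring by the monomials whose support is not a cone, and the \emph{Chow ring} is
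\[ A^\bul(\Sigma):=\kk[\Sigma]/J, \qquad J:=\Bigl(\,\sum_{i\in\Sigma_1}m(e_i)\,x_i \Bigm| m\in M\Bigr). \]
We set $x_\sigma:=\prod_{i\in\sigma}x_i$.

The fan is \emph{saturated} if $\sum_{\eta\supseteq\sigma}N_\eta$ is a direct summand of $N$ for every cone $\sigma$. Over $\Q$ this always holds. Over $\Z$ it means that $A^1(\Sigma^\sigma)$ is torsion-free for every star fan $\Sigma^\sigma$, see Section~\ref{sec:forms}. Let $\cS$ be the canonical compactification of $\Sigma$, and let $H^{p,q}(\cS)$ be its tropical cohomology groups.

\begin{thm}[Hodge isomorphism]\label{thm:HI}
The following statements hold.
\begin{enumerate}
\item\label{it:van} We have $H^{p,q}(\cS)=0$ if $q>p$, and if $p>q=0$.
\item\label{it:iso} There is a surjective morphism of graded rings
\[ \Phi\colon A^\bul(\Sigma)\longrightarrow\bigoplus_pH^{p,p}(\cS) \]
whose kernel is a torsion module. If\/ $\Sigma$ is saturated, then $\Phi$ is an isomorphism.
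\item\label{it:inv} If\/ $\Sigma$ is saturated, the inverse of\/ $\Phi$ sends the class of a $(p,p)$-cocycle $a$ to
\[ \Psi(a):=\sum_{\sigma\in\Sigma_p}a_\sigma(e_\sigma)\,x_\sigma. \]
Here $e_\sigma$ is the wedge product of the $e_i$, $i\in\sigma$, in some order, and $a_\sigma$ is the value of $a$ on the closure of $\sigma$, oriented by $e_\sigma$. Extended by zero in the bidegrees $p\neq q$, the map $\Psi$ is a ring morphism $H^{\bul,\bul}(\cS)\to A^\bul(\Sigma)$.
\end{enumerate}
\end{thm}

No balancing condition is assumed here. For smooth tropical fans, whose definition is recalled in Section~\ref{sec:smooth}, there is no cohomology off the diagonal.

\begin{thm}[Hodge isomorphism, smooth case]\label{thm:smooth}
Let $\Sigma$ be a smooth tropical fan of dimension $d$. Then $H^{p,q}(\cS)=0$ for $p\neq q$, and $H^{p,p}(\cS)$ is free. If moreover $\Sigma$ is saturated, then $\Phi$ is an isomorphism of rings $A^\bul(\Sigma)\simeq H^{\bul,\bul}(\cS)$, and the pairings
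\[ A^p(\Sigma)\times A^{d-p}(\Sigma)\longrightarrow\kk,\qquad (f,g)\longmapsto\deg(fg), \]
are perfect.
\end{thm}

These statements contain Theorems~1.3 and~1.4 of~\cite{AP21} and their more precise forms, Theorems~7.1 and~7.2 there. The extension to simplicial fans over $\Q$ is from~\cite{AP24}.

\subsection{The Koszul model}\label{sec:model}

Let $\SF^k(\sigma)$ be the module of tropical $k$-forms around the cone $\sigma$, and let $\iota_i$ be the contraction by $e_i$. Define
\begin{equation}\label{eq:K}
K^{p,q}:=\bigoplus_{\substack{\mu\text{ monomial of degree }q\\ \sigma_\mu\in\Sigma}}\SF^{p-q}(\sigma_\mu)\,\mu,
\qquad \partial(\alpha\mu):=\sum_{i\in\Sigma_1}x_i\,(\iota_i\alpha)\,\mu .
\end{equation}
We multiply forms by the wedge product and monomials as usual, with the rule $x_i\alpha=(-1)^k\alpha x_i$ for a $k$-form $\alpha$. In the product and in $\partial$, a term is zero if the support of its monomial is not a cone. Otherwise, the forms are restricted to that cone before they are multiplied or contracted.

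\begin{thm}[Koszul model]\label{thm:model}
The pair $(K,\partial)$ is a differential graded algebra for the degree $q$. There are isomorphisms $H^q(K^{p,\bul})\simeq H^{p,q}(\cS)$ which together form an isomorphism of bigraded rings.
\end{thm}

The complex $K^{p,\bul}$ stops in degree $p$. Its last term is the part of degree $p$ of $\kk[\Sigma]$, and its last differential imposes the linear relations. So the vanishing and the ring isomorphism of Theorem~\ref{thm:HI} can be read off from~\eqref{eq:K}. Theorem~\ref{thm:model} itself comes from two facts: the Koszul complex of a polynomial ring is a resolution, and a simplex is acyclic.

\subsection{Relation to earlier work}

The proof of Theorem~\ref{thm:HI} in~\cite{AP21} has three steps. A spectral sequence first replaces the tropical cochain complex by a smaller one, indexed by the cones. The top cohomology of this complex is then identified with $A^p(\Sigma)$ through the \emph{localization lemma}, which determines the relations among square-free monomials, see~\cite{FMSS} and~\cite[\S6.8]{AP21}. Finally, multiplicativity is obtained by constructing cocycles for the generators and computing their cup products. The later account~\cite{AP24} also proceeds through the smaller complex and treats products separately. We know of no other proof.

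By keeping all the monomials, we obtain a complex which is an algebra. The localization lemma is then not needed, and multiplicativity holds because every map in the proof is a ring morphism. Explicit cocycles enter only after the ring isomorphism is established, to identify its inverse. In the smooth case, \cite{AP21} appeals to the global Poincar\'e duality for $\cS$. We use instead a dimension count on the strata and a comparison of ranks.

Several ideas are borrowed. The Koszul complex $\ext^\bul M\otimes\kk[\Sigma]$ computes the singular cohomology groups of a smooth complex toric variety, by work of Buchstaber--Panov~\cite{BP} and Franz~\cite{Fra}. See also Brion~\cite{Bri} for related homological algebra on fans, and Binder~\cite{Bin} for Bergman fans. Our $K$ is modeled on that complex, with $\ext^\bul M$ replaced by a module of forms which depends on the monomial. The sheaf $\cK^{p,0}$ below can be thought of as a sheaf of forms with logarithmic poles at infinity; logarithmic tropical forms are used by Mikami~\cite{Mik} to construct weight spectral sequences. The splitting in Lemma~\ref{lem:local} and the two filtrations used in Lemmas~\ref{lem:acyclic} and~\ref{lem:strata} already occur in~\cite[\S7]{AP21}. The cocycles $c_i$ of Section~\ref{sec:inverse} are closed-form substitutes for those of~\cite[\S7.4]{AP21}. We rely on none of the results of these works.

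\subsection{Organization of the paper}

Section~\ref{sec:prel} fixes the definitions. Theorem~\ref{thm:model} is proved in Section~\ref{sec:resolution}, Theorem~\ref{thm:HI} in Section~\ref{sec:HI}, and Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth}. Section~\ref{sec:examples} contains two examples.

\subsection{Basic notations}

The set of $k$-dimensional cones is $\Sigma_k$. The zero cone $\conezero$ corresponds to the empty set of rays. We write $\sigma+i$ and $\sigma-i$ for $\sigma\cup\{i\}$ and $\sigma\smallsetminus\{i\}$. The star fan $\Sigma^\sigma$ lives in $N^\sigma:=N/N_\sigma$ and consists of the images of the cones containing $\sigma$. For a sequence of rays $I=(i_1,\dots,i_q)$, we set $e_I:=e_{i_1}\wedge\dots\wedge e_{i_q}$. The dual of a $\kk$-module $V$ is $V^\star$.

\section{Preliminaries}\label{sec:prel}

\subsection{Cochains on the canonical compactification}

The space $\cS$ is obtained by completing each cone $\sigma\simeq[0,\infty)^\sigma$ to the cube $[0,\infty]^\sigma$. It has one face $\square^\tau_\sigma$ for each pair of cones $\tau\subseteq\sigma$, namely the face of this cube where the coordinates in $\tau$ are infinite. The cone $\tau$ is the \emph{sedentarity} of the face. We have
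\[ \square^{\tau'}_{\sigma'}\subseteq\square^\tau_\sigma \quad\Longleftrightarrow\quad \tau\subseteq\tau'\subseteq\sigma'\subseteq\sigma, \]
and the vertices are the points $\infty_\sigma:=\square^\sigma_\sigma$.

A \emph{sheaf} $\cG$ will mean a cellular sheaf: a module $\cG(\tau,\sigma)$ for each face, and a restriction map $\cG(\tau',\sigma')\to\cG(\tau,\sigma)$ for each inclusion as above, compatible with composition. Restriction maps are omitted from the formulas.

We orient $\square^\tau_\sigma$ by an enumeration $I$ of $\sigma\smallsetminus\tau$. A cochain $a\in C^q(\cG)$ is thus a family of elements $a(\tau;I)\in\cG(\tau,\sigma)$, for $|\sigma|-|\tau|=q$, which is alternating in $I$. The coboundary is
\begin{equation}\label{eq:d}
(\dd a)(\tau;I)=\sum_{k=0}^q(-1)^k\bigl(a(\tau;I_k)-a(\tau+i_k;I_k)\bigr),
\end{equation}
where $I=(i_0,\dots,i_q)$ and $I_k$ is $I$ with $i_k$ removed. If $\cG$ is a sheaf of algebras, the cubical cup product of $a\in C^q(\cG)$ and $b\in C^{q'}(\cG)$ is
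\begin{equation}\label{eq:cup}
(a\smile b)(\tau;I)=\sum_{I=I'\sqcup I''}\sign(I',I'')\;a(\tau;I')\,b(\tau\cup I';I'').
\end{equation}
The sum runs over the partitions of $I$ into subsequences of lengths $q$ and $q'$, and the sign is that of the shuffle. This product is associative and satisfies $\dd(a\smile b)=\dd a\smile b+(-1)^qa\smile\dd b$.

\subsection{Tropical forms and tropical cohomology}\label{sec:forms}

Set
\[ \SF_p(\tau,\sigma):=\sum_{\eta\supseteq\sigma}\ext^p(N_\eta/N_\tau)\ \subseteq\ \ext^pN^\tau,
\qquad \SF^p(\tau,\sigma):=\SF_p(\tau,\sigma)^\star. \]
Equivalently, an element of $\SF^p(\tau,\sigma)$ is a family of $\kk$-valued alternating $p$-forms on the modules $N_\eta/N_\tau$, $\eta\supseteq\sigma$, which are all induced by a single $\Q$-valued form on $N^\tau$. Restriction and pullback of forms make $\SF^\bul$ a sheaf, and the wedge product makes it a sheaf of algebras. The \emph{tropical cohomology} $H^{p,q}(\cS)$ is the cohomology of $C^{p,\bul}:=C^\bul(\SF^p)$ in degree $q$, with the product~\eqref{eq:cup}. The \emph{tropical homology} $H_{p,q}(\cS)$ is the homology of the dual complex $C_{p,\bul}$, which has coefficients $\SF_p$.

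We abbreviate $\SF_p(\sigma):=\SF_p(\conezero,\sigma)$ and $\SF^p(\sigma):=\SF^p(\conezero,\sigma)$. If $i\in\sigma$, then $e_i$ lies in $N_\eta$ for every $\eta\supseteq\sigma$. Hence the contraction $(\iota_i\alpha)(v):=\alpha(e_i\wedge v)$ is an antiderivation of $\SF^\bul(\sigma)$. It commutes with restriction to larger cones.

The fan is saturated if and only if the restriction $M\to\SF^1(\sigma)$ is surjective for every $\sigma$. To compare with the hypothesis in~\cite[Theorem~1.3]{AP21}, consider the map $\kk^{\Sigma^\sigma_1}\to N^\sigma$ given by the ray generators of $\Sigma^\sigma$. Its cokernel is $N/\SF_1(\sigma)$, and the cokernel of its transpose is $A^1(\Sigma^\sigma)$. By the Smith normal form, one is torsion-free if and only if the other is.

\subsection{Two facts from homological algebra}

Besides the universal coefficient theorem, we use the following textbook statements.

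\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item\label{fact:koszul} Let $V$ be a free $\kk$-module with basis $e_1,\dots,e_n$. The cohomology of $\ext^\bul V^\star\otimes\kk[x_1,\dots,x_n]$ for the differential $\sum_i\iota_i\otimes x_i$ is $\kk\cdot(1\otimes1)$. See~\cite[\S4.5]{Wei}.
\item\label{fact:double} Let $(T^{r,s})_{r,s\geq0}$ be a double complex. If each $T^{r,\bul}$ is exact in positive degrees, then the inclusion of $\ker(T^{\bul,0}\to T^{\bul,1})$ in the total complex is a quasi-isomorphism. The same holds with the two indices exchanged. See~\cite[\S8]{BT}.
\end{enumerate}

\section{The Koszul resolution}\label{sec:resolution}

In this section we prove Theorem~\ref{thm:model}. A form $\alpha$ around $\sigma$ extends to the face $\square^\tau_\sigma$ exactly when $\iota_i\alpha=0$ for all $i\in\tau$. The idea is to drop these conditions, and to record their failure with one new variable for each of them.

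\subsection{The sheaf \texorpdfstring{$\cK$}{K}}

For $\tau\subseteq\sigma$, define the algebra
\[ \cK(\tau,\sigma):=\SF^\bul(\sigma)[\,x_i\mid i\in\tau\,], \]
where the variables commute with each other and $x_i\alpha=(-1)^k\alpha x_i$ for $\alpha\in\SF^k(\sigma)$. We give $\alpha$ the bidegree $(k,0)$ and $x_i$ the bidegree $(1,1)$. For a monomial $\mu$, set
\[ \partial(\alpha\mu):=\sum_{i\in\tau}x_i\,(\iota_i\alpha)\,\mu=(-1)^{k-1}\sum_{i\in\tau}(\iota_i\alpha)\,x_i\mu. \]
This operator has bidegree $(0,1)$. Since the $\iota_i$ are anticommuting antiderivations of square zero, we have
\[ \partial^2=0,\qquad \partial(uv)=(\partial u)\,v+(-1)^su\,\partial v\quad\text{for }u\in\cK^{p,s}(\tau,\sigma). \]
The restriction $\cK(\tau',\sigma')\to\cK(\tau,\sigma)$ restricts the forms from $\sigma'$ to $\sigma$, and sends $x_i$ to zero for $i\in\tau'\smallsetminus\tau$. It respects products and commutes with $\partial$. Thus $\cK$ is a sheaf of differential graded algebras. Pulling forms back along $N\to N^\tau$ gives maps $\SF^p(\tau,\sigma)\to\SF^p(\sigma)=\cK^{p,0}(\tau,\sigma)$, which define a morphism of sheaves of algebras $\SF^\bul\to\cK$.

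\begin{lemma}[Exactness]\label{lem:local}
For every $p$, the sequence of sheaves
\[ 0\longrightarrow\SF^p\longrightarrow\cK^{p,0}\xrightarrow{\ \partial\ }\cK^{p,1}\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }\cK^{p,p}\longrightarrow0 \]
is exact on each face.
\end{lemma}

\begin{proof}
Fix $\tau\subseteq\sigma$ and choose a splitting $N=N_\tau\oplus N^\tau$. Every $N_\eta$ with $\eta\supseteq\sigma$ contains $N_\tau$, so it splits as $N_\tau\oplus(N_\eta/N_\tau)$. Taking exterior algebras and summing over $\eta$ gives $\SF_\bul(\sigma)=\ext^\bul N_\tau\otimes\SF_\bul(\tau,\sigma)$. Dualizing, we get an isomorphism of modules
\[ \cK(\tau,\sigma)\simeq\Bigl(\ext^\bul N_\tau^\star\otimes\kk[\,x_i\mid i\in\tau\,]\Bigr)\otimes\SF^\bul(\tau,\sigma). \]
For $i\in\tau$, the contraction $\iota_i$ acts only on $\ext^\bul N_\tau^\star$. So, up to a sign depending only on the bidegree, $\partial$ is the differential of~\ref{fact:koszul} tensored with the identity of the free module $\SF^\bul(\tau,\sigma)$. Its cohomology is therefore $1\otimes\SF^\bul(\tau,\sigma)$, embedded by the pullback.
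\end{proof}

\begin{lemma}[Acyclicity]\label{lem:acyclic}
The complex $(C^\bul(\cK),\dd)$ is exact in positive degrees. Its $0$-cocycles, with the product and the operator $\partial$ induced by those of $\cK$, form the algebra $K$ of Section~\ref{sec:model}.
\end{lemma}

\begin{proof}
A restriction map either keeps a monomial or kills it. Hence $C^\bul(\cK)$ is a direct sum of complexes $C_\mu$, one for each monomial $\mu$ whose support $\gamma:=\sigma_\mu$ is a cone. The coefficient module of $C_\mu$ on the face $\square^\tau_\sigma$ is $\SF^\bul(\sigma)$ if $\gamma\subseteq\tau$, and zero otherwise.

Filter $C_\mu$ by the subcomplexes of cochains supported on the faces $\square^\tau_\sigma$ with $|\sigma|\geq n$, for $n\geq0$. In the graded quotients, only the terms $a(\tau+i_k;I_k)$ of~\eqref{eq:d} survive. The graded complex thus has one direct summand for each cone $\sigma\supseteq\gamma$. In this summand $\tau$ is determined by $I$, so a cochain is an alternating function $a(I)\in\SF^\bul(\sigma)$ of a sequence $I$ in $\sigma\smallsetminus\gamma$, and
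\[ (\dd a)(I)=-\sum_k(-1)^ka(I_k). \]
Up to sign and shift, this is the augmented cochain complex, with constant coefficients, of the simplex with vertex set $\sigma\smallsetminus\gamma$. It is exact unless $\sigma=\gamma$.

It follows that evaluation at the vertex $\infty_\gamma$ is a quasi-isomorphism from $C_\mu$ to the module $\SF^\bul(\gamma)$ placed in degree zero. This proves exactness, and identifies the $0$-cocycles with $\bigoplus_\mu\SF^\bul(\sigma_\mu)\,\mu=K$. The cocycle corresponding to $\alpha\mu$ takes at $\infty_\tau$ the value $\alpha|_\tau\,\mu$ if $\tau\supseteq\sigma_\mu$, and the value zero otherwise. Computing products and $\partial$ vertex by vertex gives the rules of Section~\ref{sec:model}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}

Let $T^{r,s}:=C^r(\cK^{\bul,s})$. The total complex $T$ is a differential graded algebra with the usual signs:
\[ Da:=\dd a+(-1)^r\partial a,\qquad a\cdot b:=(-1)^{sr'}a\smile b\qquad\text{for }a\in T^{r,s},\ b\in T^{r',s'}. \]
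We have two inclusions
\begin{equation}\label{eq:zigzag}
C^\bul(\SF^\bul)\ \longrightarrow\ T\ \longleftarrow\ K,
\end{equation}
into the parts $s=0$ and $r=0$ respectively. Both are morphisms of differential graded algebras, and both preserve the degree $p$. By~\ref{fact:double}, the first is a quasi-isomorphism because of Lemma~\ref{lem:local}, and the second because of Lemma~\ref{lem:acyclic}. \qed

\section{Hodge isomorphism}\label{sec:HI}

In this section we prove Theorem~\ref{thm:HI}. We identify $H^{p,q}(\cS)$ with $H^q(K^{p,\bul})$ through~\eqref{eq:zigzag}.

\subsection{The vanishing and the ring isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:HI}~\ref{it:van}]
For $q>p$ we have $K^{p,q}=0$. For $q=0<p$, let $\alpha\in K^{p,0}=\SF^p(\conezero)$ satisfy $\partial\alpha=0$. The vanishing of the coefficient of $x_i$ says that $\iota_i$ kills the restriction of $\alpha$ to $N_\eta$ for every cone $\eta$ containing $i$. The $e_i$, $i\in\eta$, span $N_\eta$, and $p>0$. So $\alpha$ vanishes on every $N_\eta$, that is, $\alpha=0$.
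\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HI}~\ref{it:iso}]
Since $\SF^0=\kk$, the subring $\bigoplus_pK^{p,p}$ of $K$ is $\kk[\Sigma]$, and it consists of cocycles. Theorem~\ref{thm:model} therefore gives an isomorphism of graded rings
\[ \bigoplus_pH^{p,p}(\cS)\simeq\kk[\Sigma]/J', \]
where the ideal $J'$ is spanned by the coboundaries
\begin{equation}\label{eq:relations}
\partial(\ell\mu)=\mu\sum_{i\,:\,\sigma_\mu+i\in\Sigma}\ell(e_i)\,x_i,\qquad \ell\in\SF^1(\sigma_\mu).
\end{equation}
The rays missing from this sum satisfy $\mu x_i=0$. So if $\ell$ is the restriction of $m\in M$, then~\eqref{eq:relations} equals $\mu\sum_{i\in\Sigma_1}m(e_i)x_i$. These elements span $J$. Hence $J\subseteq J'$, which defines the surjection $\Phi$. Every $\ell$ has a nonzero multiple which extends to an element of $M$, so $\ker\Phi=J'/J$ is a torsion module. If $\Sigma$ is saturated, then $\ell$ itself extends, and $J'=J$.
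\end{proof}

\subsection{Explicit description of the inverse}\label{sec:inverse}

We now assume that $\Sigma$ is saturated. For a cochain $a\in C^{p,p}$ and a face $\square^\tau_\sigma$ of dimension $p$, the scalar
\[ a[\tau,\sigma]:=a(\tau;I)(e_I) \]
does not depend on the enumeration $I$ of $\sigma\smallsetminus\tau$. For any cone $\tau$, set
\[ \Psi_\tau(a):=\sum_{\substack{\sigma\supseteq\tau\\|\sigma|=|\tau|+p}}a[\tau,\sigma]\,x_\sigma\ \in A^{|\tau|+p}(\Sigma). \]
Thus $\Psi=\Psi_\conezero$. The other cones $\tau$ will be used in Section~\ref{sec:smooth}.

\begin{prop}\label{prop:inverse}
Let $f\in A^p(\Sigma)$, and let $a\in C^{p,p}$ be a cocycle representing $\Phi(f)$. Then $\Psi_\tau(a)=x_\tau f$ for every cone $\tau$.
\end{prop}

\begin{proof}
We first check that $\Psi_\tau(\dd b)=0$ for $b\in C^{p,p-1}$. In~\eqref{eq:d}, the form $b(\tau+i_k;I_k)$ is pulled back from $N^{\tau+i_k}$, so it vanishes on $e_I$. Since $(-1)^ke_I=e_{i_k}\wedge e_{I_k}$, the other terms give
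\[ \Psi_\tau(\dd b)=\sum_{\eta}\ \sum_{\substack{i\notin\eta\\ \eta+i\in\Sigma}}\ell_\eta(e_i)\,x_ix_\eta,\qquad \ell_\eta(v):=b(\tau;I')(v\wedge e_{I'}). \]
Here $\eta$ runs over the cones of dimension $|\tau|+p-1$ containing $\tau$, and $I'$ enumerates $\eta\smallsetminus\tau$. The form $\ell_\eta$ belongs to $\SF^1(\eta)$ and vanishes on $N_\eta$. So the inner sum is $\partial(\ell_\eta x_\eta)\in J'=J$. It is therefore enough to prove the proposition when $f$ is a monomial, and for one representative of $\Phi(f)$.

We next find a representative of $\Phi(x_i)$. For each cone $\eta$, choose $m_{i,\eta}\in M$ such that $m_{i,\eta}(e_j)=\delta_{ij}$ for all $j\in\eta$, taking $m_{i,\eta}=0$ if $i\notin\eta$. Let $h_i\in C^0(\cK^{1,0})$ have the value $m_{i,\eta}$ at $\infty_\eta$. Then $\partial h_i=x_i$. The cocycle $c_i:=-\dd h_i$ is given by
\[ c_i(\eta;j)=m_{i,\eta+j}-m_{i,\eta}. \]
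This form vanishes on $N_\eta$, so $c_i\in C^{1,1}$. As $Dh_i=x_i-c_i$ in $T$, the cocycle $c_i$ represents $\Phi(x_i)$.

Let now $a\in C^{n,n}$ be any cochain. Since $c_i(\eta;j)$ vanishes on $N_\eta$, formula~\eqref{eq:cup} gives
\begin{equation}\label{eq:step}
(a\smile c_i)[\tau,\sigma]=\sum_{j\in\sigma\smallsetminus\tau}a[\tau,\sigma-j]\,\bigl(\delta_{ij}-m_{i,\sigma-j}(e_j)\bigr).
\end{equation}
Multiply by $x_\sigma$, sum over $\sigma$, and group the terms by $\eta=\sigma-j$. We may then let $j$ run over all the rays, because $\delta_{ij}-m_{i,\eta}(e_j)=0$ if $j\in\eta$, and $x_\eta x_j=0$ if $\eta+j$ is not a cone. We obtain in $A^\bul(\Sigma)$
\[ \Psi_\tau(a\smile c_i)=\sum_\eta a[\tau,\eta]\,x_\eta\Bigl(x_i-\sum_{j\in\Sigma_1}m_{i,\eta}(e_j)\,x_j\Bigr)=\Psi_\tau(a)\,x_i. \]
Starting from $\Psi_\tau(1)=x_\tau$, we get $\Psi_\tau(c_{i_1}\smile\dots\smile c_{i_p})=x_\tau x_{i_1}\cdots x_{i_p}$ for any rays $i_1,\dots,i_p$, distinct or not. This cup product represents $\Phi(x_{i_1}\cdots x_{i_p})$, which ends the proof.
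\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HI}~\ref{it:inv}]
The formula for $\Phi^{-1}$ is the case $\tau=\conezero$ of the proposition. By~\ref{it:van}, the grading of $H^{\bul,\bul}(\cS)$ by $p-q$ has no negative part. So the projection onto the part $p=q$ is a ring morphism, and so is its composition with $\Phi^{-1}$.
\end{proof}

\begin{remark}\label{rem:squarefree}
Let $i_1,\dots,i_p$ be the rays of a cone $\eta\in\Sigma_p$. Since $m_{i,\gamma}=0$ for $i\notin\gamma$, induction on $p$ with~\eqref{eq:step} shows that $(c_{i_1}\smile\dots\smile c_{i_p})[\conezero,\sigma]$ equals one for $\sigma=\eta$, and zero for the other $\sigma\in\Sigma_p$.
\end{remark}

\section{Smooth tropical fans}\label{sec:smooth}

In this section we prove Theorem~\ref{thm:smooth}.

\subsection{Fundamental cycles and smoothness}

We say that $\Sigma$ is a \emph{tropical fan} if it has pure dimension $d$ and its facets carry nonzero weights $w(\eta)\in\kk$ such that
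\[ \sum_{\substack{i\notin\sigma\\ \sigma+i\in\Sigma}}w(\sigma+i)\,e_i\in N_\sigma\qquad\text{for every }\sigma\in\Sigma_{d-1}. \]
The unimodular tropical fans of~\cite{AP21} are those with $w=1$. For a facet $\eta$ which is not unimodular, $w(\eta)$ is the usual weight divided by the multiplicity of $\eta$.

The \emph{Borel--Moore complex} $C^\BM_{p,\bul}(\Sigma^\tau)$ is $\bigoplus_{\sigma\supseteq\tau}\SF_p(\tau,\sigma)$, graded by $|\sigma|-|\tau|$. Its differential is the part of the boundary of $C_{p,\bul}$ which preserves the sedentarity. Put $n=d-|\tau|$. Since $N_\eta/N_\tau$ has rank at most $n$ for all $\eta\supseteq\tau$, we have
\begin{equation}\label{eq:zero}
\SF_p(\tau,\sigma)=0\qquad\text{if }p>d-|\tau|.
\end{equation}
The \emph{fundamental cycle} $\nu^\tau$ of $\Sigma^\tau$ is the chain in $C_{n,n}$ defined by
\begin{equation}\label{eq:nu}
\langle a,\nu^\tau\rangle=\sum_{\substack{\eta\in\Sigma_d\\ \eta\supseteq\tau}}w(\eta)\,a[\tau,\eta]\qquad\text{for all }a\in C^{n,n}.
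\end{equation}
It is a cycle of $C^\BM_{n,\bul}(\Sigma^\tau)$ by the condition on $w$. By~\eqref{eq:zero}, its boundary has no component of larger sedentarity, so it is also a cycle of $C_{n,\bul}$.

The tropical fan $\Sigma$ is \emph{smooth} if every star fan satisfies Poincar\'e duality, that is, if for every $\tau$ the cap product with $\nu^\tau$ gives isomorphisms $H^{p,q}(\Sigma^\tau)\simeq H^\BM_{n-p,n-q}(\Sigma^\tau)$. The cohomology of a fan is computed on its only compact face, the origin. So it vanishes for $q\neq0$, and $H^{0,0}=\kk$. We will only use the following two parts of the definition:
\begin{equation}\label{eq:smooth}
H^\BM_{p,q}(\Sigma^\tau)=0\quad\text{for }q\neq n,\qquad\qquad H^\BM_{n,n}(\Sigma^\tau)=\kk\,\nu^\tau.
\end{equation}

\begin{lemma}\label{lem:strata}
If\/ $\Sigma$ is smooth, then $H_{p,q}(\cS)=0$ for $q<p$, and $H_{p,p}(\cS)$ is generated by the cycles $\nu^\tau$, $\tau\in\Sigma_{d-p}$.
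\end{lemma}

\begin{proof}
Let $C_{\geq k}$ be the subcomplex of $C_{p,\bul}$ carried by the faces $\square^\tau_\sigma$ with $|\tau|\geq k$. Then
\[ C_{\geq k}/C_{\geq k+1}=\bigoplus_{\tau\in\Sigma_k}C^\BM_{p,\bul}(\Sigma^\tau). \]
By~\eqref{eq:smooth}, this quotient has homology only in degree $d-k$, which exceeds $p$ when $k<d-p$. So $C_{p,\bul}/C_{\geq d-p}$ has no homology in degrees $q\leq p$, and $H_q(C_{\geq d-p})\to H_{p,q}(\cS)$ is surjective in these degrees. On the other hand, \eqref{eq:zero} gives $C_{\geq d-p+1}=0$. By~\eqref{eq:smooth} again, the homology of $C_{\geq d-p}$ is thus concentrated in degree $p$, where it is generated by the $\nu^\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

The complex $C_{p,\bul}$ consists of free modules of finite rank. By Lemma~\ref{lem:strata} and the universal coefficient theorem, $H^{p,q}(\cS)=0$ for $q<p$, and
\begin{equation}\label{eq:uct}
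H^{p,p}(\cS)\simeq H_{p,p}(\cS)^\star
\end{equation}
is free. Together with Theorem~\ref{thm:HI}, this proves everything except the assertion on pairings.

Assume that $\Sigma$ is saturated. For $f\in A^d(\Sigma)$, set $\deg(f):=\langle\Phi(f),\nu^\conezero\rangle$. By Remark~\ref{rem:squarefree}, we have $\deg(x_\eta)=w(\eta)$ for every facet $\eta$. The $x_\eta$ span $A^d(\Sigma)$ because $\Psi$ is surjective, so this is the usual degree map. Let $f\in A^p(\Sigma)$ and $\tau\in\Sigma_{d-p}$, and let $a$ represent $\Phi(f)$. Then~\eqref{eq:nu} and Proposition~\ref{prop:inverse} give
\[ \langle\Phi(f),\nu^\tau\rangle=\deg\bigl(\Psi_\tau(a)\bigr)=\deg(x_\tau f). \]
By~\eqref{eq:uct}, every linear form on $H^{p,p}(\cS)$ is the pairing with a homology class, and by Lemma~\ref{lem:strata} this class is a combination of the $\nu^\tau$. Hence the map
\[ A^{d-p}(\Sigma)\longrightarrow A^p(\Sigma)^\star,\qquad g\longmapsto\bigl(f\mapsto\deg(fg)\bigr), \]
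is surjective. Exchanging $p$ and $d-p$, we see that the free modules $A^p(\Sigma)$ and $A^{d-p}(\Sigma)$ have the same rank. The map is therefore bijective. \qed

\section{Examples}\label{sec:examples}

We end by reading in the Koszul model two phenomena pointed out in~\cite[\S11]{AP21}.

\begin{example}[The role of saturation]
Let $\kk=\Z$, and let $\Sigma$ be the one-dimensional fan in $\R^2$ with $e_0=(-2,-3)$, $e_1=(1,0)$ and $e_2=(1,3)$. These vectors sum to zero and generate a sublattice $\SF_1(\conezero)$ of index three in $\Z^2$. The image of $\partial\colon\SF^1(\conezero)\to K^{1,1}=\Z^3$ consists of all the vectors with coordinate sum zero, so $H^{1,1}(\cS)\simeq\Z$. The image of $M$ has index three in that of $\partial$, so $A^1(\Sigma)\simeq\Z\oplus\Z/3\Z$. The map $\Phi$ kills the torsion.
\end{example}

\begin{example}[Cohomology off the diagonal]
Let $\kk=\Q$, and let $\Sigma$ be the fan in $\R^3$ over the vertices and edges of the cube $[-1,1]^3$. It has $8$ rays and $12$ facets. The space $\SF^2(\conezero)$ has dimension three, and so does $\SF^1(\rho)$ for each ray $\rho$. The terms of $K^{2,\bul}$ thus have dimensions $3$, $8\cdot3$ and $8+12$, and the Euler characteristic is $-1$. Since $H^{2,0}(\cS)=0$, we get
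\[ \dim H^{2,1}(\cS)=\dim H^{2,2}(\cS)+1>0. \]
This agrees with the ranks $2$ and $1$ found in~\cite[\S11.1]{AP21}.
\end{example}

\end{document}
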